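\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conj}{Conjecture}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title[The analytic Harris conjecture]{On the codimensions in which the analytic Harris conjecture fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

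\subjclass[2020]{14D07, 14C05, 14C22}
\keywords{Harris conjecture, Noether-Lefschetz locus, Hodge locus, non-reduced components}

\begin{abstract}
Give the components of the Noether-Lefschetz locus of degree $d$ surfaces in $\PP$ their scheme structure as Hodge loci. Dan disproved the resulting form of a finiteness conjecture of Harris by finding infinitely many components of codimension $2d-6$. We prove that there are infinitely many non-reduced components in \emph{every} codimension from $(1+o(1))d^{3/2}$ up to the maximum $\binom{d-1}{3}$, and that this range is optimal. In fact, we obtain the full asymptotic expansion $d^{3/2}+3^{-1/2}d^{5/4}+3^{-3/4}d^{9/8}+\cdots$ of the largest codimension in which there are only finitely many components. We also show that Dan's examples have multiplicity exactly two.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Let $d\ge5$ and let $U_d$ be the space of smooth surfaces of degree $d$ in $\PP$. By the theorem of Noether and Lefschetz, the Picard group of a very general $X\in U_d$ is generated by the plane section $H$. The remaining surfaces form the \emph{Noether-Lefschetz locus} $\NL_d$.

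Let $\gamma\in H^2(X,\QQ)$ be a Hodge class which is not a multiple of $H$. Extend it to a flat section over a small neighbourhood $U$ of $X$ in $U_d$. The zero scheme of its $(0,2)$-part is the \emph{Hodge locus} $\NL(\gamma)\subset U$ (see \cite[\S5.3]{Vbook}). Following Dan \cite{Dan}, we call the closure of $\NL(\gamma)$ an \emph{irreducible component} of $\NL_d$ if $\NL(\gamma)$ has irreducible support and is not properly contained, as a scheme, in the Hodge locus of another such class on $X$. Inclusions are always tested on the germs of the Hodge loci at $X$ (see Remark \ref{rem:branch}). The codimension of a component lies between $d-3$ and $\binom{d-1}{3}$ (see \cite{CHM,Green}), and the component is \emph{special} if the upper bound is not attained.

\begin{conj}[Harris]
For fixed $d$, the number of special components of $\NL_d$ is finite.
\end{conj}

In the terminology of \cite{Dan}, this is the \emph{analytic} Harris conjecture, while the \emph{topological} one counts only the supports. Voisin showed that the topological conjecture holds for $d=5$ and fails for large $d$ divisible by $4$ \cite{V89,V91}. For recent work on it see \cite{Adh,BKU,Mov1,Mov2}. She also proved that the only components of codimension at most $2d-7$ are the loci of surfaces containing a line or a conic \cite{V89}. Dan \cite{Dan} showed that the analytic conjecture fails for all $d\ge6$, already in the next codimension: two meeting lines give infinitely many distinct non-reduced loci $\NL([L_1]+a[L_2])$ of codimension $2d-6$.

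This leaves the question of what happens in the roughly $d^3/6$ larger codimensions. Ciliberto and Lopez \cite{CL} constructed at least one component in each codimension between a constant multiple of $d^{3/2}$ and $\binom{d-1}{3}$. We show that there are infinitely many, and we find the point at which this begins. Let $\kappa(d)$ be the largest integer $c\le\binom{d-1}{3}$ such that $\NL_d$ has only finitely many irreducible components of codimension $c$. Put
\[u_0:=d,\qquad u_r:=\sqrt{\frac{2r}{r+1}\,u_{r-1}}\quad\mbox{for }r\ge1.\]

\begin{thm}\label{th1}
Fix $R\ge1$ and put $\kappa_R(d):=d\,(u_1+u_2/2+\dots+u_R/R)$. There is a constant $K=K(R)$ such that the following table holds for all sufficiently large $d$:
\[\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|}
\hline
codimension&number of irreducible components\\
\hline
some $c$ with $|c-\kappa_R(d)|\le Kd$&$0$\\
every $c$ with $\kappa_R(d)+Kd^{1+2^{-R-1}}\le c\le\binom{d-1}{3}$&$\infty$\\
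\hline
\end{tabular}\]
For each $c$ in the second row, infinitely many of the components are generically non-reduced and have the same support. In particular, $\kappa(d)=\kappa_R(d)+O(d^{1+2^{-R-1}})$ for every $R$, and so
\[\kappa(d)=d^{3/2}+3^{-1/2}d^{5/4}+3^{-3/4}d^{9/8}+O(d^{17/16}).\]
Moreover, the number of integers $1\le c\le\binom{d-1}{3}$ for which there are only finitely many components of codimension $c$ is $\frac23d^{3/2}+O(d^{5/4})$.
\end{thm}

In most of this range, and for Dan's examples, we also determine the scheme structure. Call a scheme a \emph{double structure} if it is locally the product of a manifold with $\Spec\CC[t]/(t^2)$.

\begin{thm}\label{th2}
Let $d\ge5$.
\begin{enumerate}
\item Let $X\in U_d$ be a very general surface containing two meeting lines $L_1,L_2$. For every $a\in\QQ\setminus\{0,1\}$, the locus $\NL([L_1]+a[L_2])$ is a double structure at $X$ and defines an irreducible component of codimension $2d-6$.
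\item Suppose that $c=\binom{d-1}{3}$, or that $d\ge39$ and $d^2\le c\le\binom{d-1}{3}$. Then $\NL_d$ has infinitely many irreducible components of codimension $c$ which have the same support and are generically double structures.
\end{enumerate}
\end{thm}

The idea of giving different weights to curves which meet comes from Maclean \cite{Mac}, who treated quintics by means of a second order invariant, and from Dan \cite{Dan0,Dan}. See \cite{Klo} for linear spaces of higher dimension. We apply it to nodal curves with many components. A residue computation shows that unequal weights obstruct the smoothing of the nodes at second order, and this determines the support of the Hodge locus. We then choose the curves so that all the nodes can be smoothed to first order, which keeps the Hodge locus from lying in any other one. As in \cite{CL}, curves of maximal rank supply large codimensions. For the first row of the table we follow the strategy of Otwinowska \cite{Otw}, who proved that a class whose Hodge locus has small codimension is supported on a curve of small degree. Her theorem does not reach codimension $d^{3/2}$, so we prove the version that we need.

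\section{Proof of the main theorems}

Put $n:=d-4$ and $S:=\CC[x_0,\dots,x_3]$, and let $F\in S_d$ be an equation of $X$, so that $K_X=\mo_X(n)$. We write $\N_D$ for the normal sheaf of a curve $D$ in $\PP$, and say that $D$ is $\rho$-regular if $\I_D$ is. Let $\Sigma_d$ be the set of integers $c$ for which $\NL_d$ has infinitely many generically non-reduced components of codimension $c$ with a common support. We use three standard facts.

\begin{enumerate}
\item[(F1)] By the exponential sequence, an infinitesimal deformation of $X$ lies in $\NL(c_1(\mc L))$ if and only if the line bundle $\mc L$ extends to it.
\item[(F2)] Let $D\subset X$ be an integral curve with $H^1(\mo_D(n))=0$. By duality, $H^0(\N_{D|X})=0$ and $h^1(\N_{D|X})=h^0(\mo_D(n))$. Hence the germ of the relative Hilbert scheme at $(D,X)$ embeds in $U_d$. Its image $W_D\subset\NL([D])$ has codimension at most $h^0(\mo_D(n))$.
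\item[(F3)] If a $\rho$-regular curve and a $\rho'$-regular curve have no common component, then their union is $(\rho+\rho')$-regular. Indeed, the product of the two ideal sheaves is $(\rho+\rho')$-regular by \cite{Sid}, and has finite colength in their intersection.
\end{enumerate}

\subsection{The Hodge locus of a weighted nodal curve}

Let $C=C_0+\dots+C_q\subset X$, with $q\ge1$, be a connected nodal curve with smooth components, and let $\Delta$ be its set of nodes. At a node $p\in C_i\cap C_j$ we always use local coordinates $x,y$ on $X$ with $C_i=\{y=0\}$ and $C_j=\{x=0\}$.

Suppose that at each node we are given normal fields $\varphi_p(x)\partial_y$ and $\psi_p(y)\partial_x$ on punctured discs in the two branches. They form \v{C}ech cocycles, which represent classes $o_i\in H^1(\N_{C_i|X})$. Let $\omega_i\in H^0(K_X|_{C_i})$, written $f_i\,dx\wedge dy$ near a node. For any numbers $a_i$, Serre duality gives
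\begin{equation}\label{eq:serre}
\sum_i a_i\langle o_i,\omega_i\rangle=\sum_{p\in\Delta}\big(a_i\res_{x=0}(\varphi_pf_i)-a_j\res_{y=0}(\psi_pf_j)\big).
\end{equation}

\begin{lem}\label{lem:res}
Assume that $H^1(K_X(-C)\otimes\I_{\Delta|X})=0$. Let $a_i$ be non-zero integers such that $a_i\ne a_j$ whenever $C_i$ and $C_j$ are distinct and meet. Let $\nu\ge1$, and let $\mc X$ be a deformation of $X$ over $\Lambda:=\CC[t]/(t^{2\nu+1})$ to which $\mo_X(\sum a_iC_i)$ extends. If every $C_i$ has a lift $\mc C_i$ modulo $t^\nu$, then these lifts extend modulo $t^{\nu+1}$.
\end{lem}

\begin{proof}
We use the analytic topology. Put $X^\circ:=X\setminus\Delta$. The curves $C_i\cap X^\circ$ are Stein, so over $X^\circ$ each $\mc C_i$ extends to a relative divisor $\mc C_i^\circ$ over $\Lambda$. Near a node $p$, lift $x,y$ to $\mc X$ so that they define $\mc C_j,\mc C_i$ modulo $t^\nu$. Then $\mc C_i^\circ$ and $\mc C_j^\circ$ are graphs
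\[y=t^\nu\varphi(x,t)\quad(x\ne0),\qquad x=t^\nu\psi(y,t)\quad(y\ne0).\]
The functions $\varphi_p:=\varphi(x,0)$ and $\psi_p:=\psi(y,0)$ represent the obstructions $o_i$ to extending the $\mc C_i$ modulo $t^{\nu+1}$. By changing the $\mc C_i^\circ$ and the lifts of $x,y$, we can replace them by any other cocycles representing the $o_i$.

Let $\mc L$ be the given extension of $\mo_X(\sum a_iC_i)$. The bundle $\mc L^{-1}(\sum a_i\mc C_i^\circ)$ is trivialized modulo $t$, so it is the exponential of a class $\theta\in H^1(X^\circ,t\mo_{\mc X})$. Since $\mc L$ is free near $p$, the restriction of $\theta$ to a punctured bidisc, covered by $\{x\ne0\}$ and $\{y\ne0\}$, is represented by
\[\theta_p=a_i\log(1-t^\nu\varphi/y)-a_j\log(1-t^\nu\psi/x).\]
Write $\Res_p(f\,dx\wedge dy)$ for the coefficient of $x^{-1}y^{-1}$ in $f$. For every $\omega\in H^0(K_{\mc X/\Lambda})$ we have the residue formula
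\begin{equation}\label{eq:res}
\sum_{p\in\Delta}\Res_p(\theta_p\,\omega)=0.
\end{equation}
Indeed, $\theta\omega$ defines a class in $H^3(X^\circ,\Lambda)$ through the relative de Rham complex. Up to a constant, the summands are its values on small spheres about the nodes, and the sum of these spheres is a boundary in $X^\circ$.

\emph{First step.} Since $H^1(K_X)=0$, every section of $K_X$ lifts to $\mc X$. The hypothesis implies $H^1(K_X(-C))=0$, so $H^0(K_X)\to H^0(K_X|_C)$ is surjective. The coefficient of $t^\nu$ in \eqref{eq:res} therefore says that \eqref{eq:serre} vanishes whenever $f_i(p)=f_j(p)$ at all the nodes. Hence \eqref{eq:serre} equals $\sum_p\eta_p(f_i(p)-f_j(p))$ for some constants $\eta_p$. In other words, the $o_i$ are represented by
\begin{equation}\label{eq:eta}
\varphi_p=\frac{\eta_p}{a_ix},\qquad\psi_p=\frac{\eta_p}{a_jy}.
\end{equation}
This step used $\mc X$ and $\mc L$ only modulo $t^{\nu+1}$.

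\emph{Second step.} Arrange that \eqref{eq:eta} holds. The terms of order $t^\nu$ in $\theta_p$ then cancel, and
\[\theta_p=t^{\nu+1}\Big(\frac{\tilde\varphi(x,t)}{y}+\frac{\tilde\psi(y,t)}{x}\Big)-\frac{t^{2\nu}}{2}\Big(\frac1{a_i}-\frac1{a_j}\Big)\frac{\eta_p^2}{x^2y^2}\]
for some $\tilde\varphi,\tilde\psi$. As $H^1(K_X(-C))=0=H^1(K_X)$, any section of $K_X(-C)$ lifts to a form $\omega$ on $\mc X$ which vanishes on $\sum\mc C_i$ modulo $t^\nu$. Near $p$ we have $\omega=(xy\,h+t^\nu g)\,dx\wedge dy$. The first term of $\theta_p$ contributes the residue of $t^{\nu+1}(x\tilde\varphi+y\tilde\psi)h$. This is zero, because each summand is holomorphic in one of the two variables. So \eqref{eq:res} becomes
\[\sum_{p\in\Delta}\Big(\frac1{a_i}-\frac1{a_j}\Big)\eta_p^2\,h|_{t=0}(p)=0.\]
By hypothesis the values $h|_{t=0}(p)$ can be prescribed arbitrarily. Thus all the $\eta_p$ vanish, and so do the $o_i$. This proves the lemma.
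\end{proof}

\subsection{Books and their Hodge loci}

By a \emph{book} we mean a nodal curve $C\subset\PP$ with smooth components which is the union of
\begin{itemize}
\item a line $L=C_1$;
\item a smooth connected curve $C_0$ with $H^1(\N_{C_0})=0$, meeting $L$ in exactly one point $p_0$;
\item a possibly empty set of curves $D_\alpha$, the \emph{pages}, which lie in distinct planes through $L$, do not contain $L$, and are disjoint from $C_0$ and from each other.
\end{itemize}
A page may be reducible. Let $m_\alpha$ be the degree of $D_\alpha$, let $\delta_\alpha$ be its number of nodes, and put $m:=\sum m_\alpha$. Given $C_0$, general choices of the line, the planes and the plane curves produce a book whose pages have components of any prescribed degrees. The book is \emph{admissible} if either there are no pages and $C_0$ is $n$-regular, or $C_0$ is $(n-2m-1)$-regular.

\begin{lem}\label{lem:book}
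Let $C$ be an admissible book. Then $C$ is $(n+1)$-regular, and $\Delta$ imposes independent conditions on $S_n$. A very general surface $X$ of degree $d$ containing $C$ is smooth, its Picard group is freely generated by $H$ and the $C_i$, and $H^1(K_X(-C)\otimes\I_{\Delta|X})=0$.
\end{lem}

\begin{proof}
A plane curve of degree $e$ is $e$-regular. By (F3), $C$ is $(n+1)$-regular, and even $(n-m)$-regular if $m>0$. In particular $\I_C(d-1)$ is globally generated. As $C$ is nodal, $X$ is smooth by Bertini's theorem. The statement on the Picard group is the theorem of Brevik and Nollet \cite[Theorem 1.1]{BN}, which applies to any reduced curve of embedding dimension at most two with $\I_C(d-1)$ globally generated.

For each node $p$ there is a form $Q_p$ of degree $m$ which vanishes at all the nodes except $p$. For $p=p_0$, take a product of general cones over the components of the pages. Any other node lies in a plane complete intersection $C_i\cap C_j$, whose points are separated by forms of degree $\deg C_i+\deg C_j-2$. Multiply such a form by general cones over the components other than $C_0,C_i,C_j$, and by a general linear form vanishing at $p_0$. Since $m\le n$, the nodes impose independent conditions on $S_n$.

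We have $H^1(K_X(-C))=H^1(\I_C(n))=0$. It remains to find, for each node $p$, a section of $K_X(-C)$ which generates it at $p$ and vanishes at the other nodes. If $m>0$, multiply $Q_p$ by a general section of the globally generated sheaf $\I_C(n-m)$. If $m=0$, the sequence
\[0\to\I_{C_0}(-2)\to\I_{C_0}(-1)^{\oplus2}\to\I_{C_0}\I_L\to0\]
gives $H^1(\I_{C_0}\I_L(n))=0$. Hence $H^0(\I_C(n))$ surjects onto $\I_C/\I_{C_0}\I_L$, and so contains a form $Q$ which is smooth at $p_0$. As $F$ is general, $Q$ and $F$ generate $\I_C$ at $p_0$. Thus $Q$ is the required section.
\end{proof}

\begin{prop}\label{prop:book}
For an admissible book $C$, the integer
\begin{equation}\label{eq:codim}
c(C):=\chi(\mo_{C_0}(n))+(m+1)(d-3)-\sum_\alpha\big((m_\alpha-1)^2-\delta_\alpha\big)
\end{equation}
belongs to $\Sigma_d$. If there are no pages and the pair $(C,X)$ is very general, then for every $a\in\QQ\setminus\{0,1\}$ the locus $\NL([C_0]+a[L])$ is a double structure at $X$ and defines a component of codimension $c(C)$.
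\end{prop}

\begin{proof}
Take $X$ as in Lemma \ref{lem:book}. Let $\gamma=\sum a_i[C_i]$, where the $a_i$ are distinct non-zero integers.

\emph{The support.} Let $W$ be the reduced germ underlying $\bigcap W_{C_i}$. Then $W\subset\NL(\gamma)$. By (F1) and Lemma \ref{lem:res}, the $C_i$ lift to all orders along any arc in $\NL(\gamma)$ through $X$. Hence $W$ is the support of $\NL(\gamma)$.

The intersection numbers of the $C_i$ are constant over $W$, and a small flat deformation of the plane curve $L\cup D_\alpha$ is again planar. So $C$ deforms over $W$ as a book of the same type. The books of this type near $C$ form a smooth family of dimension
\[4\deg C_0+3+\sum_\alpha\Big(1+\frac{m_\alpha(m_\alpha+3)}2-\delta_\alpha\Big).\]
By regularity, each of them imposes
\[\chi(\mo_C(d))=\chi(\mo_{C_0}(d))+d+\sum_\alpha\Big(m_\alpha d-\frac{m_\alpha(m_\alpha-1)}2\Big)\]
conditions on $S_d$. The pairs near $(C,X)$ therefore form a manifold, which maps bijectively onto $W$ by (F2). Thus $W$ is irreducible, and subtracting the two displayed numbers gives $\codim W=c(C)$. We now replace $(C,X)$ by a very general nearby pair. The conclusions of Lemma \ref{lem:book} persist, and for every $\gamma$ the dimension of the tangent space of $\NL(\gamma)$ is constant along $W$ near $X$.

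\emph{A tangent vector.} Let $\N_i^+$ be the sheaf of meromorphic sections of $\N_{C_i}$ generated by $\N_{C_i}$ and $\N_{C_i|X}(\Delta\cap C_i)$. The map $dF:\N_{C_i}\to\mo_{C_i}(d)$ has kernel $\N_{C_i|X}$, so it extends to $\N_i^+$. For sections $\sigma_i\in H^0(\N_i^+)$, denote the polar parts of $\sigma_i$ and $\sigma_j$ at $p\in C_i\cap C_j$ by $\epsilon_{p,i}\,x^{-1}\partial_y$ and $\epsilon_{p,j}\,y^{-1}\partial_x$. For $b\in\CC^{q+1}$, consider the linear equations
\begin{equation}\label{eq:system}
b_j\epsilon_{p,i}-b_i\epsilon_{p,j}=0,\qquad dF(\sigma_i)(p)-dF(\sigma_j)(p)=0\qquad(p\in\Delta).
\end{equation}
We claim that for $b$ in a non-empty Zariski open set, there is a solution with $(\epsilon_{p,i},\epsilon_{p,j})\ne(0,0)$ at every node.

Since $H^1(\N_L)=0=H^1(\N_{C_0})$, the polar parts of $\sigma_1$ and $\sigma_0$ can be prescribed freely. By adding to $\sigma_0$ a vector field on $\PP$, we can also prescribe $dF(\sigma_0)(p_0)$. If there are no pages, this proves the claim for every $b$.

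Next let $C_i$ be a component of a page, lying in the plane $\Pi=\{z=0\}$. The component of $\sigma_i$ normal to $\Pi$ is a section $\zeta_i$ of $\mo_{C_i}(1)$. As $H^1(\N_{C_i|\Pi})=0$, we can prescribe $\zeta_i$ and all the $\epsilon_{p,i}$ independently. Near a node $p\in C_i$ we have $\I_C=(xy,z)$ and $F=Axy+Bz$, where $A(p)B(p)\ne0$ because $F$ is general. Hence
\begin{equation}\label{eq:dF}
dF(\sigma_i)(p)=A(p)\epsilon_{p,i}+B(p)\zeta_i(p),
\end{equation}
and the same formula holds on the other branch if it belongs to the page.

Now take $b_1=0$, and take the other $b_i$ distinct and non-zero. Then \eqref{eq:system} can be solved with any right hand sides, as follows. Choose $\sigma_1$ to satisfy the first equation at every node on $L$. Choose the $\zeta_i$ and $\epsilon_{p_0,0}$ arbitrarily, and solve the second equation at $p_0$ by adjusting $\sigma_0$. At any other node on $L$, solve the second equation for $\epsilon_{p,i}$ by \eqref{eq:dF}. At a node of a page, solve both equations for $\epsilon_{p,i},\epsilon_{p,j}$, the determinant being $\pm A(p)(b_i-b_j)\ne0$. For zero right hand sides, the choices $\sigma_1=0$, $\epsilon_{p_0,0}=1$ and $\zeta_i$ general give a solution with a pole at every node. Since the linear map in \eqref{eq:system} is surjective at this $b$, its kernels form a vector bundle over a Zariski neighbourhood of $b$. The claim follows.

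\emph{Maximality.} Choose the $a_i$ so that $b=(1/a_i)$ is as in the claim, and take such a solution. Then $(\epsilon_{p,i},\epsilon_{p,j})=(\eta_p/a_i,\eta_p/a_j)$ with $\eta_p\ne0$. The sections $dF(\sigma_i)$ glue to a section of $\mo_C(d)$, which lifts to some $G\in S_d$. The obstruction to lifting $C_i$ to the first order deformation $F-tG$ is represented by the polar parts of $\sigma_i$. Its image under the semiregularity map, which is the transpose of $H^0(K_X)\to H^0(K_X|_{C_i})$, is the obstruction to $[C_i]$ remaining a Hodge class (see \cite{Bloch}). By \eqref{eq:serre}, $G$ is therefore tangent to the Hodge locus of $\gamma'=a'H+\sum a_i'[C_i]$ if and only if
\[\sum_{p\in\Delta}\eta_p\Big(\frac{a_i'}{a_i}-\frac{a_j'}{a_j}\Big)f(p)=0\quad\mbox{for all }\omega=f\,dx\wedge dy\in H^0(K_X).\]
The nodes impose independent conditions on $H^0(K_X)$ and $C$ is connected. So this holds exactly when $\gamma'\in\QQ\gamma+\QQ H$. By Lemma \ref{lem:book}, every Hodge class on $X$ has the form of $\gamma'$. Hence $\NL(\gamma)$ lies in no other Hodge locus, and defines an irreducible component.

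The vector $G$ is tangent to $\NL(\gamma)$ but not to $\NL([L])$, which contains $W$. So $\NL(\gamma)$ is generically non-reduced. There are infinitely many pairwise non-proportional choices of $(a_i)$, and they give distinct schemes at the very general point $X$ of $W$. Therefore $c(C)\in\Sigma_d$.

\emph{The case without pages.} Here we have seen that any distinct non-zero $a_0,a_1$ are allowed. Let $T\subset S_d$ be the space of first order deformations to which both curves lift. The restriction of an element of $T$ to $C$ has the form $(dF(\sigma_0),dF(\sigma_1))$, where the $\sigma_i\in H^0(\N_{C_i})$ satisfy one non-trivial condition at $p_0$. Hence
\[\codim T\ge\chi(\mo_C(d))-4\deg C_0-3=c(C).\]
It follows that $W$ is smooth, with tangent space given by $T$. By \eqref{eq:eta} with $\nu=1$, the obstructions $(o_0,o_1)$ of the tangent vectors to $\NL(\gamma)$ span a space of dimension at most one. Thus the tangent space of $\NL(\gamma)$ has dimension exactly $\dim W+1$, at $X$ and at the nearby points of $W$.

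Embed $\NL(\gamma)$ in a manifold of this dimension, in which $W=\{t=0\}$. The ideal of $\NL(\gamma)$ is then contained in $(t^2)$. By Lemma \ref{lem:res} with $\nu=1$, an arc transverse to $W$ does not lie in $\NL(\gamma)$ modulo $t^3$. So the ideal contains $t^2$ times a unit, and equals $(t^2)$. This proves the proposition.
\end{proof}

\begin{rem}\label{rem:branch}
At a surface containing two meeting lines, the Zariski closure of $\NL([L_1])$ has the two branches $\NL([L_1])$ and $\NL([L_2])$. By the proof above they meet transversally along $W$, so their union contains every double structure on $W$. For this reason, here as for the examples of \cite{Dan}, inclusions have to be tested on the Hodge loci themselves and not on unions of their branches.
\end{rem}

\subsection{Proof of Theorem \ref{th2}}

We need a supply of curves $C_0$.

\begin{lem}\label{lem:curves}
Put $\chi_{\max}:=\binom{n+3}{3}-(n+1)$. Suppose that $\chi=\chi_{\max}$, or that $n\ge35$ and $n^2+3n\le\chi\le\chi_{\max}$. Then there is a smooth connected $n$-regular curve $D$ with $H^1(\N_D)=0$ and $\chi(\mo_D(n))=\chi$.
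\end{lem}

\begin{proof}
A locally free resolution $0\to\mc E\to\mc F\to\I_D\to0$ gives an exact sequence
\[0\to\mo_{\PP}\to\mc F^\vee\otimes\I_D\to\mc E^\vee\otimes\I_D\to\N_D\to0.\]
So $H^1(\N_D)=0$ as soon as
\begin{equation}\label{eq:normal}
H^1(\mc E^\vee\otimes\I_D)=0=H^2(\mc F^\vee\otimes\I_D).
\end{equation}

Consider a sequence $(h_0,h_1,\dots)$ which starts as $1,2,\dots,s$, possibly stays at $s$ for a while, and then strictly decreases to zero. By Gruson and Peskine \cite{GP}, it is the $h$-vector of a smooth connected arithmetically Cohen-Macaulay curve $D$. We have $\chi(\mo_D(n))=\sum h_j(n+1-j)$, and $D$ is $\rho$-regular if $h_j=0$ for $j\ge\rho$. If $h_j=0$ for $j\ge s+2$, then \eqref{eq:normal} holds for the minimal free resolution, since the generators of the ideal have degree at least $s$. The vector $(1,\dots,n)$ gives $\chi_{\max}$.

From now on let $n\ge35$, and put $s_*:=\lfloor4n/5\rfloor+1$. For $s_*\le s\le n-1$ and $1\le t\le s+1$, let $\chi_{s,t}$ be the value given by $(1,\dots,s,t)$. The numbers $\chi_{s,t}-i$ with $0\le i\le n-s$ are all the integers in $(\chi_*,\chi_{\max}]$, where
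\[\chi_*=\binom{n+3}{3}-\sum_{j=s_*}^n(j+1)(n+1-j)\le\binom{n+3}{3}-\frac{2n^3}{125}\le\binom{n+2}{3}.\]
For $i\ge1$, the value $\chi_{s,t}-i$ is given by
\begin{align*}
&(1,\dots,s,\,t-i,\,i)&&\mbox{if }t>2i\mbox{ and }s\le n-2,\\
&(1,\dots,s-1,\,s-i,\,t+i)&&\mbox{if }t+2i<s.
\end{align*}
Since $s>4(n-s)\ge4i$, one of these applies unless $s=n-1$, $i=1$ and $t\ge n-3$. The values left out are $\chi_{\max}-k$ with $k=1,3,5,7$.

For these we use curves with an $\Omega$-resolution, as in \cite{Chang}. The bundle $\mc G:=\Omega_{\PP}(2)^{\oplus k}\oplus\mo(1)^{\oplus(n-2k)}$ is globally generated, of rank $n+k$ and first Chern class $n$. Hence $n+k+1$ general sections degenerate along a smooth curve $D$, with a resolution
\[0\to\mc G^\vee\to\mo^{\oplus(n+k+1)}\to\I_D(n)\to0.\]
It shows that $H^1(\I_D)=0$, that $D$ is $n$-regular, and that $h^0(\I_D(n))=n+k+1$. So $D$ is connected and $\chi(\mo_D(n))=\chi_{\max}-k$. The sheaves $\mc G$ and $\I_D(n)$ are $0$-regular, hence so is their tensor product, and \eqref{eq:normal} holds.

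Finally, let $n^2+3n\le\chi\le\binom{n+2}{3}$. Write $\chi=en+1-g$ with $0\le g<n$. Then $e\ge g+3$. In this range Ballico and Ellia \cite{BE} proved that there is a smooth connected curve $D$ of degree $e$ and genus $g$, with $H^1(\mo_D(1))=0$, for which all the maps $S_j\to H^0(\mo_D(j))$ have maximal rank. As $h^0(\mo_D(n-1))=\chi-e\le\dim S_{n-1}$, this curve is $n$-regular. Its normal bundle is a quotient of $\mo_D(1)^{\oplus4}$, so $H^1(\N_D)=0$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Apply Proposition \ref{prop:book} to a book without pages. For (1), let $C_0$ be a line. For (2), let $C_0$ be the curve given by Lemma \ref{lem:curves} for $\chi=c-(n+1)$.
\end{proof}

\subsection{Hodge loci of small codimension}

From now on $d$ is sufficiently large, and we identify subsets of $U_d$ with their cones in $S_d$. Put $\ell:=\lfloor d/4\rfloor$, and let $J$ be the Jacobian ideal of $F$. For a linear form $\mu$ on $S_N$ and a homogeneous $g\in S$, write $g\mu$ for $P\mapsto\mu(gP)$. Let $\Ann\mu$ be the homogeneous ideal of those $g$ with $g\mu=0$.

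\begin{lem}\label{lem:mac}
Let $\mu\ne0$ be a linear form on $S_N$, where $N\ge d+\ell$. Suppose that $\mathfrak a:=\Ann\mu$ contains $J$ and that $\codim\mathfrak a_d=O(d^{3/2})$. Then $\codim\mathfrak a_\ell=O(d^{3/2})$, the space $\mathfrak a_\ell$ contains two coprime forms, and $N\le2d+2\ell-6$.
\end{lem}

\begin{proof}
Let $h$ be the Hilbert function of $S/\mathfrak a$, and put $b:=\lceil2h(d)/d\rceil=O(\sqrt d)$. Then $h(d)\le\sum_{i<b}(d+1-i)$. Macaulay's growth theorem \cite[Theorem 4.2.10]{BH} gives $h(j)\le\sum_{i<b}(j+1-i)$ for all $j\ge d$. Since $J\subset\mathfrak a$, we have $N\le4d-8$. By duality, $h(\ell)=h(N-\ell)=O(d^{3/2})$. If the elements of $\mathfrak a_\ell$ had a common factor, then $h(\ell)$ would be at least $\binom{\ell+2}{2}$. So two general elements are coprime. Together with two general elements of $J_{d-1}$ they form a regular sequence in $\mathfrak a$, whose socle degree is $2\ell+2d-6$.
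\end{proof}

\begin{prop}\label{prop:support}
Let $W$ be an irreducible component of the support of a Hodge locus $\NL(\gamma)$, with $\codim W\le3d^{3/2}$. Then there are a surface $X\in W$ and a non-empty reduced curve $C=\sum C_i\subset X$ of degree $O(\sqrt d)$ such that $W=\bigcap W_{C_i}$ as sets near $X$.
\end{prop}

\begin{proof}
Let $\Gamma\subset\PP\setminus X$ be the tube over a cycle dual to $\gamma$, and let $\Omega$ generate $H^0(K_{\PP}(4))$. Consider the linear forms
\[\lambda_j(P):=\int_\Gamma\frac{P\,\Omega}{F^j},\qquad P\in S_{jd-4},\]
which depend holomorphically on $F$. By Griffiths' theory of residues \cite[\S6.1]{Vbook}, $\gamma$ is a Hodge class if and only if $\lambda_1=0$. In that case $\lambda_2\ne0$, because $\gamma$ is rational and is not a multiple of $H$. Stokes' theorem, and differentiation in the direction $G\in S_d$, give
\begin{equation}\label{eq:griff}
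j\,\lambda_{j+1}(P\,\partial_iF)=\lambda_j(\partial_iP),\qquad\partial_G\lambda_j=-j\,G\lambda_{j+1}.
\end{equation}
So at a point of $W$, the ideal $\Ann\lambda_2$ contains $J$ and the tangent space of $W$.

Start at a very general point of $W$. By Lemma \ref{lem:mac}, $(\Ann\lambda_2)_\ell$ contains coprime forms $g_1,g_2$. Near this point the spaces $(\Ann\lambda_2)_\ell$ form a subbundle of $W\times S_\ell$ of corank $O(d^{3/2})$. Let $W'$ be an irreducible component, through our point, of the locus in $W$ where $g_1\lambda_2=g_2\lambda_2=0$. It has codimension $O(d^{3/2})$ in $S_d$. Now let $X=\{F=0\}$ be a very general point of $W'$. It is also a very general point of $W$, since $W'$ contains one.

We claim that $g\lambda_{j+1}=0$ on $W'$ whenever $g$ is a product of $j$ factors taken from $\{g_1,g_2\}$. This holds for $j\le1$. Let $j\ge2$, and put $\mu:=g\lambda_{j+1}$ at a smooth point of $W'$. Every derivative $\partial_i(gP)$ lies in $(g_1,g_2)^{j-1}$. By induction and \eqref{eq:griff}, $\Ann\mu$ contains $J$ and the tangent space of $W'$. But $\mu$ is a linear form on $S_N$ with
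\[N=(j+1)d-4-j\ell\ge3d-4-2\ell>2d+2\ell-6.\]
So $\mu=0$ by Lemma \ref{lem:mac}, which proves the claim. For $P\in S_n$ and small $G\in(g_1,g_2)_d$ we obtain
\[\int_\Gamma\frac{P\,\Omega}{F+G}=\sum_{j\ge0}(-1)^j\lambda_{j+1}(PG^j)=0.\]
By analytic continuation, every parallel transport of $\gamma$ through the smooth members of the affine space $\mathbb A:=F+(g_1^2,g_2^2)_d$ is a Hodge class.

Next we show that $\gamma$ is invariant under the monodromy of this family. Put $Z:=\{g_1=g_2=0\}$. No member of $\mathbb A$ is singular at a point of $Z$, since it has the same $1$-jet there as $F$. Away from $Z$, the space $(g_1^2,g_2^2)_d$ generates the $2$-jets at any point and the $1$-jets at any two points. Hence, outside codimension two in $\mathbb A$, a singular member has just one node, and $\mathbb A$ deforms this node versally. As $\mathbb A$ is simply connected, the monodromy group is generated by Picard-Lefschetz reflections. If one of them moved $\gamma$, then its vanishing cycle would be a Hodge class on all smooth members near the nodal one. This is impossible: if $P$ does not vanish at the node, then the period of the residue of $P\,\Omega/F$ on the vanishing cycle is asymptotic to a non-zero multiple of the square root of the smoothing parameter.

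The total space $\mc X\subset\mathbb A\times\PP$ is smooth. By the global invariant cycle theorem \cite[4.1.1]{Del}, $\gamma$ is the restriction of a class on $\mc X$. The part of $\mc X$ over $\PP\setminus Z$ is a bundle of affine spaces, so its second rational cohomology is $\QQ H$. Hence $\gamma$ agrees with a multiple of $H$ on $X\setminus Z$. It follows that $\gamma$ is a combination of $H$ and of those irreducible components $C_i$ of $Z$ which lie in $X$.

Let $C$ be their union, and let $e:=\deg C$. As $X$ is very general in $W'$, every surface in $W'$ contains $C$. By taking a general plane section, one sees that $C$ imposes at least $\sum_{j=0}^d\min(j+1,e)$ conditions on $S_d$. This sum is thus $O(d^{3/2})$, so $e=O(\sqrt d)$. An integral curve of degree $e_i$ is $e_i$-regular \cite{GLP}, so (F2) applies to the $C_i$. As $X$ is very general in $W$ and the relative Hilbert scheme has countably many components, each $C_i$ deforms over $W$. Hence $W\subset\bigcap W_{C_i}\subset\NL(\gamma)$, and the outer two sets coincide near $X$. This proves the proposition.
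\end{proof}

\subsection{Which codimensions occur}

For integers $s_0=d,s_1,\dots,s_r$, put
\[v(s_0,\dots,s_r):=\sum_{i=1}^rs_i(s_{i-1}-s_i),\qquad\mbox{and let }\ \beta_r:=\frac{r+1}{2r}\ \mbox{ for }r\ge1.\]
We show that the small codimensions which occur are, roughly, those of the form $v+w$ with $0\le w\le\beta_rs_r^2$. In what follows, constants may depend on $r$. Suppose that $d=d_0+\dots+d_{r-1}+j$, let $k$ be an integer, and put $s_i:=d_i+\dots+d_{r-1}+j+ik$ for $0\le i\le r$. Substituting $d_i=s_i-s_{i+1}+k$ and $rk=s_r-j$ gives the identity
\begin{equation}\label{eq:id}
\frac12\Big(d^2-\sum_{i<r}d_i^2-j^2\Big)+kd=v(s_0,\dots,s_r)+\beta_r(s_r^2-j^2).
\end{equation}
We also note a consequence of the four square theorem. If $y\ge0$ and $M\ge2\sqrt y+4$ are integers, then there are positive integers $m_\alpha$ with
\begin{equation}\label{eq:squares}
\sum m_\alpha=M,\qquad\sum(m_\alpha-1)^2=y.
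\end{equation}
Indeed, write $y=y_1^2+\dots+y_4^2$ with $y_i\ge0$. Then $\sum y_i\le2\sqrt y$, and we take the numbers $y_i+1$ together with enough ones.

\begin{prop}\label{prop:exist}
For each $r\ge1$ there is a constant $K$ with the following property. If $s_0=d$ and $1\le s_i\le s_{i-1}/3$ for $1\le i\le r$, then $v(s_0,\dots,s_r)+w\in\Sigma_d$ for every integer $w$ with
\[Ks_r^{3/2}\le w\le\beta_rs_r^2-Ks_r.\]
\end{prop}

\begin{proof}
We may assume that $s:=s_r$ is large. Write $s=j+rk$ with $j\ge2$ and $k\ge2\sqrt{(r+2)s}+5$, put $d_i:=s_i-s_{i+1}+k$, and let $0\le y\le(r+2)s$. Take a book $C$ in which $C_0$ is a line and the first page has components of degrees $d_1,\dots,d_{r-1},j-1$. Let the other pages be smooth, with degrees given by \eqref{eq:squares} for $M=k-1$. Then $\deg C=s_1\le d/3$, so $C$ is admissible. By \eqref{eq:codim} and \eqref{eq:id},
\[c(C)=\frac12\Big(d^2-\sum_{i<r}d_i^2-j^2\Big)+j-4+k(d-3)-y=v(s_0,\dots,s_r)+f(j)-y,\]
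where $f(j):=\beta_r(s^2-j^2)+j-4-3(s-j)/r$. The allowed values of $j$ form a progression of step $r$, and $f$ changes by at most $(r+2)s$ at each step. For the smallest $j$ we have $f(j)=\beta_rs^2-O(s)$. For the largest we have $s-j=O(\sqrt s)$, so $f(j)=O(s^{3/2})$. Hence $f(j)-y$ takes every integer value between these two, and Proposition \ref{prop:book} applies.
\end{proof}

\begin{prop}\label{prop:gap}
There are constants $K_0,K_1,\dots$ with the following property. Let $c\le3d^{3/2}$ be the codimension of an irreducible component of the support of a Hodge locus. Then there is a sequence of non-negative integers $s_0=d,s_1,\dots$, either infinite or ending at $s_1$, such that the numbers $w_r:=c-v(s_0,\dots,s_r)$ satisfy:
\begin{enumerate}
\item[(a)] if $r\ge1$, then $-K_r(s_r+1)\le w_r\le\beta_rs_r^2$;
\item[(b)] if $r\ge0$, $s_r\ge K_r$ and $w_r\le3s_r^{3/2}$, then $s_{r+1}$ is defined and $s_{r+1}\le K_r\sqrt{s_r}$.
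\end{enumerate}
\end{prop}

\begin{proof}
Take $X$ and $C=C_1+C_2+\cdots$ as in Proposition \ref{prop:support}, with degrees $e_1\ge e_2\ge\cdots$. Put $s_1:=e=\deg C$. This gives (b) for $r=0$.

By (F2), $\codim W_{C_i}\le e_i(d-3)$. So $c\le e(d-3)$ and $w_1\le e^2$. On the other hand, $C$ is $e$-regular by (F3), and thus imposes $\chi(\mo_C(d))$ conditions on $S_d$. By Eisenbud and Harris \cite{EH}, a family of integral curves of degree $e_i$ in $\PP$ has dimension at most $e_i(e_i+3)/2+3$. Hence
\begin{equation}\label{eq:lower}
c\ge\chi(\mo_C(d))-\sum_i\Big(\frac{e_i(e_i+3)}2+3\Big).
\end{equation}
Since $\sum e_i^2\le ee_1$, it follows that
\[w_1\ge\tfrac12e(e-e_1)+\big(\tfrac12e^2-p_a(C)\big)-\tfrac92e.\]
A reduced curve of degree $e$ has arithmetic genus at most $\binom{e-1}{2}$, so (a) holds for $r=1$. If $w_1\le3e^{3/2}$, then $e-e_1=O(\sqrt e)$ and $p_a(C)\ge e^2/2-O(e^{3/2})$. As $C_1\cdot(C-C_1)\le e_1(e-e_1)$, we also get $p_a(C_1)\ge e^2/2-O(e^{3/2})$. For large $e$ this exceeds $e_1^2/4$, so $C_1$ is a plane curve by Castelnuovo's bound.

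If $C_1$ is not a plane curve, we end the sequence at $s_1$. Otherwise let $\Pi$ be a plane containing it. Write $C=P+D$, where $P$ is the union of the components in $\Pi$, and put $k:=\deg D$. Let $d_1\ge\dots\ge d_q$ be the degrees of the components of $P$, and put $d_i:=0$ for $i>q$ and $d_0:=d-\deg P$. Define
\[s_r:=rk+\sum_{i\ge r}d_i,\qquad E:=\frac12\Big(d^2-\sum_{i\ge0}d_i^2\Big)=\chi(\mo_P(d))-\sum_{i\ge1}\frac{d_i(d_i+3)}2.\]
This agrees with the earlier values of $s_0$ and $s_1$. For $r\ge1$ we have
\begin{equation}\label{eq:next}
s_{r+1}=s_r-d_r+k\le2(s_r-d_r).
\end{equation}
As $d_1=e_1$, this completes the proof of (b) for $r=1$.

Moving the components of $P$ inside $\Pi$ shows that $\bigcap_{C_i\subset P}W_{C_i}$ has codimension at most $E$. Hence $c\le E+k(d-3)$. We also have $P\cdot D\le H\cdot D=k$ and $\chi(\mo_D(d))\ge kd-k(k-3)/2$. Using these in \eqref{eq:lower}, we obtain
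\[E+kd-k^2-4k-3q\le c\le E+kd.\]
Now let $r\ge2$ and $j:=\sum_{i\ge r}d_i$. By \eqref{eq:id},
\[E+kd-v(s_0,\dots,s_r)=\frac12\Big(s_r^2-\sum_{i\ge r}d_i^2\Big)+\frac{s_r^2-j^2}{2r}.\]
Here $\sum_{i\ge r}d_i^2\le d_rs_r$ and $(s_r^2-j^2)/(2r)\ge rk^2/2\ge k^2$. Since $k\le s_r$ and $q\le r+s_r$, we conclude that
\[\tfrac12s_r(s_r-d_r)-O(s_r+1)\le w_r\le\beta_rs_r^2.\]
This gives (a), and together with \eqref{eq:next} it gives (b). This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Fix $R$. Define functions $\tau_r$ by $\tau_{R+1}:=0$ and
\[\tau_r(s):=u+\frac{\tau_{r+1}(u)}{2\beta_r},\quad\mbox{where }u=\sqrt{s/\beta_r},\qquad1\le r\le R.\]
As $2\beta_r=(r+1)/r$, we have $d\,\tau_1(d)=\kappa_R(d)$. Each $\tau_r$ is a linear combination of $s^{1/2},s^{1/4},\dots$, so $\tau_r(s)=O(s^{1/2})$ and $\tau_r'(s)=O(s^{-1/2})$. If $t=\tau_r(s)+\eta$ with $\eta=O(s^{1/4})$, then $t-u=O(s^{1/4})$ and $\tau_{r+1}(t)=\tau_{r+1}(u)+O(1)$. Therefore
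\begin{equation}\label{eq:key}
\beta_rt^2-t\,\tau_{r+1}(t)-s=2\beta_ru\,\eta+O(\sqrt s).
\end{equation}

\smallskip\noindent\emph{The second row of the table.}
Put $\varepsilon_r:=2^{r-R-1}$. We prove the following statement by descending induction on $r=R,\dots,0$.
\begin{enumerate}
\item[$(A_r)$] There is a constant $M_r$ such that, if $s_0=d$, $s_i\le s_{i-1}/3$ for $1\le i\le r$, and $s_r$ is sufficiently large, then $v(s_0,\dots,s_r)+w\in\Sigma_d$ for all integers $w$ with
\[s_r\tau_{r+1}(s_r)+M_rs_r^{1+\varepsilon_r}\le w\le s_r^2/5.\]
\end{enumerate}
The statement $(A_R)$ follows from Proposition \ref{prop:exist}. Assume $(A_r)$ for some $r\ge1$. Fix $s_0,\dots,s_{r-1}$, with $s:=s_{r-1}$ large. For a large integer $t\le s/3$, apply $(A_r)$ and Proposition \ref{prop:exist} with $s_r=t$. Together they show that $v(s_0,\dots,s_{r-1})+w\in\Sigma_d$ for all integers $w$ in
\[I_t:=\big[\,t(s-t)+t\tau_{r+1}(t)+M_rt^{1+\varepsilon_r},\ \ t(s-t)+\beta_rt^2-Kt\,\big].\]
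The right end of $I_t$ minus the left end of $I_{t+1}$ is at least
\[\beta_rt^2-t\tau_{r+1}(t)-s-Mt^{1+\varepsilon_r}\]
for some constant $M$. This expression increases with $t$ for large $t$. Note that $u^{\varepsilon_r}$ is a constant multiple of $s^{\varepsilon_{r-1}}$. So by \eqref{eq:key}, the expression is positive at $t_0:=\lceil\tau_r(s)+M's^{\varepsilon_{r-1}}\rceil$, if we choose the constant $M'$ large and then take $s$ large. Hence the intervals $I_t$ with $t_0\le t\le s/3$ leave no gap. The first of them begins below $s\tau_r(s)+O(s^{1+\varepsilon_{r-1}})$, and the last ends above $s^2/5$. This proves $(A_{r-1})$.

By $(A_0)$, the set $\Sigma_d$ contains every integer from $\kappa_R(d)+M_0d^{1+2^{-R-1}}$ to $d^2/5$. Theorem \ref{th2} covers the range from $d^2$ to $\binom{d-1}{3}$. For $d^2/5\le c\le d^2$, put $m:=\lceil2\sqrt n\rceil+4$ and write
\[c=en+1+(m+1)(d-3)-y\quad\mbox{with }0\le y<n.\]
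Then $3\le e\le2d$. Let $C_0$ be a smooth rational curve of degree $e$ and maximal rank \cite{BE}. It is $O(\sqrt d)$-regular and $H^1(\N_{C_0})=0$. Add a line, and smooth pages with degrees given by \eqref{eq:squares} for $M=m$. The resulting book $C$ is admissible and $c(C)=c$. So $c\in\Sigma_d$ by Proposition \ref{prop:book}.

\smallskip\noindent\emph{The first row of the table.}
Call a pair of integers \emph{$r$-possible} if it occurs as $(s_r,w_r)$ in Proposition \ref{prop:gap} for some $d$ and $c$. We again use descending induction on $r=R,\dots,0$.
\begin{enumerate}
\item[$(B_r)$] For every sufficiently large integer $s$ there is an integer $w=s\tau_{r+1}(s)+O(s)$ such that $(s,w)$ is not $r$-possible.
\end{enumerate}
For $(B_R)$, take $w$ just below $-K_R(s+1)$. Assume $(B_r)$ for some $r\ge1$, and let $s$ be large. Put $t:=\lfloor\tau_r(s)-M\rfloor$, where the constant $M$ is chosen below. By $(B_r)$ there is $w'=t\tau_{r+1}(t)+O(t)$ such that $(t,w')$ is not $r$-possible. Note that $w'=O(s^{3/4})$. Put
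\[w:=t(s-t)+w'=s\tau_r(s)+O(s).\]
Since $\beta_r>1/2$, we have $w\le3s^{3/2}$. Suppose that $(s,w)$ is $(r-1)$-possible. By Proposition \ref{prop:gap}, there is an $r$-possible pair $(s_r,w_r)$ with
\[s_r=O(\sqrt s),\qquad w=s_r(s-s_r)+w_r,\qquad-O(\sqrt s)\le w_r\le\beta_rs_r^2.\]
If $s_r>t$, then $w'\ge s-O(\sqrt s)$, which is false. If $s_r<t$, then $w'\le\beta_rt^2-s+O(\sqrt s)$, that is,
\[\beta_rt^2-t\tau_{r+1}(t)-s\ge-O(\sqrt s).\]
Once $s$ is large, the implied constants here and in \eqref{eq:key} do not depend on $M$. So for large $M$ this contradicts \eqref{eq:key}, in which $\eta\le-M$. Hence $(s_r,w_r)=(t,w')$, contrary to the choice of $w'$. This proves $(B_{r-1})$.

By $(B_0)$ with $s=d$, there is an integer $c=\kappa_R(d)+O(d)$ such that the support of no Hodge locus has an irreducible component of codimension $c$.

\smallskip\noindent\emph{The count.}
Take $r=1$ in Propositions \ref{prop:exist} and \ref{prop:gap}. For $e\le\sqrt d$, the set $\Sigma_d$ contains all but $O(e^{3/2})$ of the integers in $[e(d-e),ed]$, and these intervals have disjoint interiors. Conversely, every codimension $c\le d^{3/2}$ which occurs lies within $O(e)$ of such an interval, for some $e\le\sqrt d+O(1)$. So the number of $c\le d^{3/2}$ with infinitely many components is
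\[\sum_{e\le\sqrt d}\big(e^2+O(e^{3/2})\big)+O(d)=\tfrac13d^{3/2}+O(d^{5/4}).\]
Since $\kappa(d)=d^{3/2}+O(d^{5/4})$, the last assertion follows. This proves the theorem.\qed

\begin{rem}
The theorem determines $\kappa(d)$ up to $O(d^{1+\varepsilon})$ for every $\varepsilon>0$, but it does not give its exact value. For fixed $d$ our components have only finitely many supports, so they do not bear on the topological Harris conjecture.
\end{rem}

\end{document}
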